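\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Variational and Mild Solutions of Fractional SPDEs:\\[1mm] A Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We give a short proof of the theorem of Sanz-Sol\'e and Vuillermot on non-autonomous parabolic equations with multiplicative, infinite-dimensional fractional noise: a variational solution exists, it is mild, it is unique when the noise coefficient $h$ is affine, and it is H\"older continuous in time. An integration by parts turns the variational and the mild formulation into the same fixed point equation, and Picard iteration solves that equation. No earlier result on these equations is used. The argument needs neither an affine $h$ nor a dimension-dependent restriction on the Hurst parameter $H$, and it gives H\"older continuity of every order below $H$.
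\medskip

\noindent{\bf AMS Subject Classification}\\
{\sl Primary}: 60H15, 35R60. {\sl Secondary}: 60G22, 60G17, 35K58.

\section{Introduction and Outline}
\label{s1}

A fractional Brownian motion with Hurst parameter $H>\frac12$ is regular enough to serve as an integrator path by path. The integral can be built from Riemann sums \cite{young} or from fractional derivatives \cite{zaehle}. The first construction leads to the theories of evolution equations in \cite{glt} and \cite{ghn}, and the second to \cite{nr} and \cite{mn}. A parabolic equation in $L^2$ whose noise is multiplied by $h(u(x,t))$ presents two obstacles. The singularity of the propagator interferes with the singular kernels that define the integral, and the map $u\mapsto h(u)$ is not Fr\'echet differentiable on $L^2$ unless $h$ is affine.

For the equations considered here, Nualart and Vuillermot \cite{nv} constructed variational solutions by a Faedo--Galerkin scheme and proved uniqueness for affine $h$. Sanz-Sol\'e and Vuillermot \cite{sv} showed that these solutions are mild. For $H>\frac{d+1}{d+2}$, where $d$ is the space dimension, they also proved that mild solutions are H\"older continuous, and unique if $h$ is affine. Ralchenko and Shevchenko \cite{rs} then obtained uniqueness for all $H>\frac12$ when $h'$ is Lipschitz, relying on \cite{nv} and \cite{sv} for existence. Both \cite{sv} and \cite{rs} keep the Green function inside the fractional integral, and so have to estimate a long list of multiple singular integrals.

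This article proves the main theorem of \cite{sv} by a shorter route, including the existence statement that is imported there from \cite{nv}. We integrate against the noise first and apply the propagator afterwards. The first step involves no Green function, and the second is a deterministic linear operator which is bounded on H\"older spaces. The formula that separates the two steps is the ``pathwise mild'' formula, which Pronk and Veraar \cite{pv} introduced for Wiener noise and random generators.

We now fix the setting, which is that of \cite{sv}. Let $T>0$, and let $D\subset\mathbb R^d$ be open and bounded, with boundary of class $\cC^{2+\beta}$ for some $\beta\in(0,1)$ and outer unit normal $n$. We write $\|\cdot\|_q$ for the norm of $L^q(D)$, $(\cdot,\cdot)_2$ for the inner product of $L^2(D)$, and $\|\cdot\|_{1,2}$ for the norm of $H^1(D)$. The noise is
\[
W^H(\cdot,t)=\sum_{i\ge1}\lambda_i^{1/2}e_i\,B_i^H(t).
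\]
Here $\lambda_i>0$, the $e_i$ form an orthonormal basis of $L^2(D)$ with $\sup_i\|e_i\|_\infty<\infty$, and the $B_i^H$ are independent fractional Brownian motions on a complete probability space $(\Omega,\mathcal F,\mathbb P)$. The problem is
\begin{equation}
\label{spde}
\begin{aligned}
du&=\big(\operatorname{div}(k\nabla u)+g(u)\big)\,dt+h(u)\,W^H(x,dt)&&\text{in }D\times(0,T],\\
u(\cdot,0)&=\varphi\ \text{ in }D,\qquad kn\cdot\nabla u=0&&\text{on }\partial D\times(0,T],
\end{aligned}
\end{equation}
under the following hypotheses.
\begin{description}
\item[(C)] $\sum_i\lambda_i^{1/2}<\infty$.
\item[(K$_{\beta,\beta'}$)] The matrix $k(x,t)$ is symmetric and uniformly positive definite. Its entries lie in $\cC^{\beta,\beta'}(\overline D\times[0,T])$ for some $\beta'\in(\frac12,1]$, and their first space derivatives lie in $\cC^{\beta,\beta/2}(\overline D\times[0,T])$. The components of $kn$ lie in $\cC^{1+\beta,(1+\beta)/2}(\partial D\times[0,T])$.
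\item[(L)] $g$ and $h$ are Lipschitz functions on $\mathbb R$.
\item[(I)] $\varphi\in\cC^{2+\beta}(\overline D)$, and $k(\cdot,0)n\cdot\nabla\varphi=0$ on $\partial D$.
\item[(H$_\gamma$)] For some $\gamma\in(0,1]$, $h'$ is bounded and $\gamma$-H\"older, and $\frac1{\gamma+1}<H<1$.
\end{description}

Integrals against $B_i^H$ are generalized Stieltjes integrals. Let $\kappa\in(1-H,\frac12)$, and let $f$ be a strongly measurable function with values in a Banach space such that
\[
\|f\|_{\kappa,1,t}:=\int_0^t\Big(\frac{\|f(\tau)\|}{\tau^\kappa}+\int_0^\tau\frac{\|f(\tau)-f(\rho)\|}{(\tau-\rho)^{1+\kappa}}\,d\rho\Big)d\tau<\infty .
\]
Then, by definition,
\begin{equation}
\label{def}
\int_0^tf\,dB_i^H=\int_0^t w_{i,\kappa,t}(\tau)\Big(\frac{f(\tau)}{\tau^\kappa}+\kappa\int_0^\tau\frac{f(\tau)-f(\rho)}{(\tau-\rho)^{1+\kappa}}\,d\rho\Big)d\tau ,
\end{equation}
where $w_{i,\kappa,t}$ is a constant multiple of the right-sided Weyl derivative of order $1-\kappa$ of $B_i^H-B_i^H(t)$. The variable $\Lambda_\kappa(B_i^H):=\sup_{0<\tau<t\le T}|w_{i,\kappa,t}(\tau)|$ has finite mean \cite[Lemma 7.5]{nr}. By (C), the sum $r_\kappa^H:=\sum_i\lambda_i^{1/2}\Lambda_\kappa(B_i^H)$ is therefore a.s.\ finite, and (\ref{def}) gives
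\begin{equation}
\label{bound}
\sum_i\lambda_i^{1/2}\Big\|\int_0^tf_i\,dB_i^H\Big\|\le r_\kappa^H\,\sup_i\|f_i\|_{\kappa,1,t}.
\end{equation}
We use two basic facts from \cite[Section 2]{zaehle}, which pass to vector-valued $f$ by applying linear functionals. The value of (\ref{def}) is the same for all $\kappa$ for which it is defined, and
\begin{equation}
\label{add}
\int_0^tf\,dB_i^H-\int_0^sf\,dB_i^H=\int_0^t\one_{(s,t]}f\,dB_i^H,\qquad 0\le s<t\le T.
\end{equation}

Section \ref{s2} defines the two kinds of solution, states the theorem and compares it with earlier work. Section \ref{s3} contains the proof.

\section{Statement and Discussion of the Results}
\label{s2}

Fix $\alpha\in(1-H,\frac12)$. For $q\in\{2,\infty\}$ and $f:[0,T]\to L^q(D)$, put
\[
\Delta_qf(t):=\int_0^t\frac{\|f(t)-f(s)\|_q}{(t-s)^{1+\alpha}}\,ds .
\]
The space $\cB:=\cB^{\alpha,2}(0,T;L^2(D))$ consists of the measurable maps $u:[0,T]\to L^2(D)$ with
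\[
\|u\|_{\alpha,2,T}^2:=\sup_{t\le T}\|u(t)\|_2^2+\int_0^T\big(\Delta_2u(t)\big)^2dt<\infty .
\]
Write $a_t(v,u):=\int_D\nabla v\cdot k(x,t)\nabla u\,dx$. Every $v\in H^1(D\times(0,T))$ is regarded as an absolutely continuous $L^2(D)$-valued function of time, with derivative $\dot v$; its values $v(t)$ are its Sobolev traces.

\begin{definition}
\label{d1}
A measurable $L^2(D)$-valued random field $u$ is a \emph{variational solution} of (\ref{spde}) if, almost surely, $u\in L^2(0,T;H^1(D))\cap\cB$ and
\begin{align}
(v(t),u(t))_2={}&(v(0),\varphi)_2+\int_0^t\big[(\dot v,u)_2-a_\tau(v,u)\big]d\tau\nonumber\\
&+\int_0^t(v,g(u))_2\,d\tau+\sum_i\lambda_i^{1/2}\int_0^t(v,h(u)e_i)_2\,dB_i^H
\label{var}
\end{align}
for all $v\in H^1(D\times(0,T))$ and $t\in[0,T]$.
\end{definition}

Let $G(x,t;y,s)$ be the Green function of (\ref{spde}) with $g=h=0$. Put $U(t,s)\psi:=\int_DG(\cdot,t;y,s)\psi(y)\,dy$ for $s<t$, and $U(t,t):=I$. We take the following from classical linear theory (\cite{ei}, \cite{ez}, \cite[Chapter IV]{lsu}), which is also the starting point of \cite{sv} and \cite{rs}.
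\begin{description}
\item[(G1)] For $\psi\in L^2(D)$, the function $U(\cdot,s)\psi$ solves the homogeneous equation and boundary condition classically for $t>s$, and tends to $\psi$ in $L^2(D)$ as $t\downarrow s$. Moreover, $U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$.
\item[(G2)] $G$, $\nabla_xG$, $\partial_tG$ and $\partial_sG$ are continuous for $x,y\in\overline D$ and $s<t$, and
\[
|G|+(t-s)^{\frac12}|\nabla_xG|+(t-s)\big(|\partial_tG|+|\partial_sG|\big)\le c\,(t-s)^{-\frac d2}e^{-\frac{|x-y|^2}{c(t-s)}}.
\]
\item[(G3)] Under (I), $U(\cdot,0)\varphi\in\cC^{2+\beta,1+\beta/2}(\overline D\times[0,T])$.
\end{description}
The bound on $\partial_sG$ is the bound on the time derivative for the adjoint problem, which has the same form after time reversal.

\begin{definition}
\label{d2}
A measurable $L^2(D)$-valued random field $u$ is a \emph{mild solution} of (\ref{spde}) if, almost surely, $u\in L^2(0,T;H^1(D))\cap\cB$ and
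\begin{align}
u(t)={}&U(t,0)\varphi+\int_0^tU(t,\tau)g(u(\tau))\,d\tau\nonumber\\
&+\sum_i\lambda_i^{1/2}\int_0^tU(t,\tau)\big(h(u(\tau))e_i\big)\,dB_i^H(\tau)
\label{mild}
\end{align}
in $L^2(D)$ for all $t\in[0,T]$.
\end{definition}

Lemma \ref{l2} will show that the integrals in (\ref{var}) and (\ref{mild}) exist for every $u\in\cB$.

\begin{theorem}
\label{t1}
Assume (C), (K$_{\beta,\beta'}$), (L), (I) and (H$_\gamma$), and let $\alpha\in(1-H,\frac\gamma{\gamma+1})$.
\begin{description}
\item[(a)] Problem (\ref{spde}) has a variational solution. A random field is a variational solution if and only if it is a mild solution.
\item[(b)] Any two solutions, of either kind, are indistinguishable.
\item[(c)] There is a positive, a.s.\ finite random variable $R_\alpha^H$ such that every mild solution $u$ satisfies, almost surely,
\begin{equation}
\label{hol}
\|u(t)-u(s)\|_2\le R_\alpha^H\,|t-s|^\theta\big(1+\|u\|_{\alpha,2,T}\big)
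\end{equation}
for all $s,t\in[0,T]$ and $\theta\in(0,\frac12]$. Moreover, the paths of $u$ are a.s.\ H\"older continuous in $L^\infty(D)$ of every order less than $H$.
\end{description}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Theorem \ref{t1} contains Theorem 2.3 of \cite{sv} (numbered as in the arXiv version). There, (b) and (c) are stated for $H>\frac{d+1}{d+2}$ and $\alpha<\frac1{d+2}$, (b) requires $h$ to be affine, and (\ref{hol}) is obtained for $\theta<(\frac12-\alpha)\wedge\frac\beta2$. Uniqueness for non-affine $h$ is due to \cite{rs} when $\gamma=1$; we know of no earlier proof for $\gamma<1$.

\item The external inputs are the properties of the integral listed in Section \ref{s1}, the facts (G1)--(G3), and the energy identity for $L^2(0,T;H^1(D))$. None of them concerns a stochastic convolution or a nonlinear equation. No Galerkin scheme, compactness argument, sewing lemma or pointwise bound on increments of $G$ is needed.

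\item Several ideas are borrowed. Formula (\ref{S}) is that of Pronk and Veraar \cite{pv}, who use it to compare notions of solution for Wiener noise and point out that it makes sense for other integrators. Estimates like Lemma \ref{l3}(i) are familiar from \cite{glt}, \cite{ghn} and \cite{pv}. From \cite{rs} come the midpoint argument for (\ref{U2}) and the idea of basing uniqueness on bounds that are uniform in $x$. Inequality (\ref{four}) is a one-sided form of \cite[Lemma 7.1]{nr}, and the passage to time-dependent test functions by density follows \cite{nv}. Our contribution is to combine these so that one iteration gives the whole theorem. The one-sidedness of (\ref{four}) matters here: only the Picard iterates have to be bounded in $x$, never an arbitrary solution.

\item Each definition uses a single null set. If the null set is allowed to depend on $t$ and $v$, the theorem holds up to modification; see the end of Section \ref{s3}.
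\end{enumerate}

\section{Proofs of the Results}
\label{s3}

Fix $\eps\in(0,\alpha+H-1)$, so that $\alpha-\eps$ is still an admissible order in (\ref{def}), and put $p:=1/\eps$. We work at a fixed sample point at which $r_\alpha^H$ and $r_{\alpha-\eps}^H$ are finite. The letter $c$ denotes deterministic constants, and $R$ denotes finite positive quantities that depend on the sample point only through $r_{\alpha-\eps}^H$. Both may change from line to line. Throughout, $q\in\{2,\infty\}$.

Let $\cC^\nu_q$ be the Banach space of $\nu$-H\"older maps $[0,T]\to L^q(D)$, and write
\[
f_{s,t}:=f(t)-f(s),\qquad |f|_{\nu,q,t}:=\|f(0)\|_q+\sup_{0\le r<s\le t}\frac{\|f_{r,s}\|_q}{(s-r)^\nu}.
\]
If $\nu>\alpha$, then
\begin{equation}
\label{emb}
\|f(t)\|_q+\Delta_qf(t)\le c\,|f|_{\nu,q,t},
\end{equation}
so that $\cC^\nu_\infty\subset\cC^\nu_2\subset\cB$. We first study the indefinite integral
\[
J(b,f)(t):=\int_0^tb\,d\tau+\sum_i\lambda_i^{1/2}\int_0^tfe_i\,dB_i^H .
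\]

\begin{lemma}
\label{l1}
(i) If $b,f\in\cB$, then $|J(b,f)|_{\frac12+\eps,2,T}\le R\,(\|b\|_{\alpha,2,T}+\|f\|_{\alpha,2,T})$.

(ii) If $b,f\in\cC^\nu_q$ for some $\nu>\alpha$, then for all $t\le T$,
\[
|J(b,f)|_{1-\alpha,q,t}^p\le R\int_0^t\big(\|b\|_q+\|f\|_q+\Delta_qf\big)^p\,d\tau .
\]
\end{lemma}

\noindent{\bf Proof.} Let $0<\kappa\le\alpha$ and $s<t$. In the norm $\|\one_{(s,t]}fe_i\|_{\kappa,1,t}$ only $\tau>s$ contributes. Split the inner integral at $\rho=s$. Since $\int_0^s(\tau-\rho)^{-1-\kappa}d\rho\le\kappa^{-1}(\tau-s)^{-\kappa}$ and the $e_i$ are uniformly bounded, we get, for the norm built on $L^q(D)$,
\begin{equation}
\label{cut}
\|\one_{(s,t]}fe_i\|_{\kappa,1,t}\le c\int_s^t\big[(\tau-s)^{-\kappa}\|f(\tau)\|_q+(\tau-s)^{\alpha-\kappa}\Delta_qf(\tau)\big]d\tau .
\end{equation}
Take $\kappa=\alpha-\eps$. By (\ref{bound}) and (\ref{add}),
\[
\|J(b,f)_{s,t}\|_q\le R\int_s^t\big[(\tau-s)^{\eps-\alpha}\big(\|b\|_q+\|f\|_q\big)+(\tau-s)^\eps\Delta_qf\big]d\tau .
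\]
For (i), bound $\|b\|_2+\|f\|_2$ by its supremum and apply the Schwarz inequality to the last term. This gives the factors $(t-s)^{1-\alpha+\eps}$ and $(t-s)^{\frac12+\eps}$, and $1-\alpha>\frac12$. For (ii), use $(\tau-s)^\eps\le c(\tau-s)^{\eps-\alpha}$ and H\"older's inequality: the norm of $(\tau-s)^{\eps-\alpha}$ in $L^{p/(p-1)}(s,t)$ equals $c(t-s)^{1-\alpha}$. \done

The next lemma takes an operator out of the fractional integral. It will be applied both to the propagator and to the test functions.

\begin{lemma}
\label{l2}
Let $F(\tau)=F(0)+\int_0^\tau F'(\sigma)\,d\sigma$, $0\le\tau<t$, be bounded operators from $L^2(D)$ to a Banach space, with $\int_0^t\|F'(\sigma)\|(t-\sigma)^{1/2}d\sigma<\infty$. Let $b,f\in\cB$ and $Y=J(b,f)$. Then $\sup_i\|F(fe_i)\|_{\alpha,1,t}<\infty$, and
\begin{equation}
\label{ibp}
\int_0^tFb\,d\tau+\sum_i\lambda_i^{1/2}\int_0^tF(fe_i)\,dB_i^H=F(0)Y(t)+\int_0^tF'(\sigma)Y_{\sigma,t}\,d\sigma .
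\end{equation}
\end{lemma}

\noindent{\bf Proof.} For $\tau<t$ we have
\[
F(\tau)\big(f(\tau)e_i\big)=F(0)\big(f(\tau)e_i\big)+\int_0^tF'(\sigma)\big(\one_{(\sigma,t]}(\tau)f(\tau)e_i\big)\,d\sigma .
\]
By (\ref{cut}) with $\kappa=\alpha$ and the Schwarz inequality,
\[
\|\one_{(\sigma,t]}fe_i\|_{\alpha,1,t}\le c\,(t-\sigma)^{1/2}\|f\|_{\alpha,2,T}.
\]
This proves the first claim. It also shows that, when the above decomposition is inserted in (\ref{def}) and summed against $\lambda_i^{1/2}$, all integrals and the series converge absolutely. By Fubini's theorem we may integrate in $\sigma$ last, and (\ref{add}) then gives (\ref{ibp}) for $b=0$. The term with $b$ is treated in the same way, using $\int_\sigma^t\|b\|_2\,d\tau\le(t-\sigma)\|b\|_{\alpha,2,T}$. \done

We turn to the propagator. By (G2) and Young's convolution inequality, $U(t,s)$ is continuously differentiable in operator norm for $s<t$, and
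\begin{equation}
\label{U1}
\begin{gathered}
\|U\|_{L^q\to L^q}\le c,\qquad \|U\|_{L^2\to H^1}\le c(t-s)^{-\frac12},\\
\|\partial_tU\|_{L^q\to L^q}+\|\partial_sU\|_{L^q\to L^q}\le c(t-s)^{-1}.
\end{gathered}
\end{equation}
Differentiating $U(t,s)=U(t,r)U(r,s)$ and then taking $r=\frac{s+t}2$, we deduce
\begin{equation}
\label{U2}
\|\partial_t\partial_sU\|_{L^q\to L^q}\le c(t-s)^{-2},\qquad\|\partial_sU\|_{L^2\to H^1}\le c(t-s)^{-\frac32}.
\end{equation}
For $v\in H^1(D)$ and $\psi\in L^2(D)$, (G1) and the divergence theorem give
\begin{equation}
\label{U3}
(v,U(t,s)\psi)_2=(v,\psi)_2-\int_s^ta_\tau(v,U(\tau,s)\psi)\,d\tau .
\end{equation}
For a H\"older continuous path $Y$ with $Y(0)=0$, define
\begin{equation}
\label{S}
SY(t):=U(t,0)Y(t)+\int_0^t\partial_\sigma U(t,\sigma)Y_{\sigma,t}\,d\sigma .
\end{equation}
This is the right-hand side of (\ref{ibp}) for $F=U(t,\cdot)$.

\begin{lemma}
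\label{l3}
Let $\frac12<\nu<1$, $Y\in\cC^\nu_q$ and $Y(0)=0$.

(i) For all $t\le T$, $\ |SY|_{\nu,q,t}+\|SY(t)\|_{1,2}\le c\,|Y|_{\nu,q,t}$.

(ii) The function $u=U(\cdot,0)\varphi+SY$ is the only map $[0,T]\to L^2(D)$ that belongs to $L^2(0,T;H^1(D))$ and satisfies
\begin{equation}
\label{weak}
(v,u(t)-Y(t))_2=(v,\varphi)_2-\int_0^ta_\tau(v,u(\tau))\,d\tau
\end{equation}
for all $v\in H^1(D)$ and $t\in[0,T]$.
\end{lemma}

\noindent{\bf Proof.} (i) Put $N=|Y|_{\nu,q,t}$. By (\ref{U1}) and (\ref{U2}),
\[
\|SY(t)\|_{1,2}\le cN\Big(t^{\nu-\frac12}+\int_0^t(t-\sigma)^{\nu-\frac32}d\sigma\Big)\le cN .
\]
Let $s<t$. In (\ref{S}), write $Y_{\sigma,t}=Y_{\sigma,s}+Y_{s,t}$ for $0\le\sigma\le s$, and use $U(t,0)+\int_0^s\partial_\sigma U(t,\sigma)\,d\sigma=U(t,s)$. This yields
\begin{align*}
SY(t)-SY(s)={}&U(t,s)Y_{s,t}+\int_s^t\partial_\sigma U(t,\sigma)Y_{\sigma,t}\,d\sigma\\
&+\int_s^t\Big(\partial_rU(r,0)Y(s)+\int_0^s\partial_r\partial_\sigma U(r,\sigma)Y_{\sigma,s}\,d\sigma\Big)dr .
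\end{align*}
The first two terms have $L^q$ norm at most $cN(t-s)^\nu$. So does the third, because its integrand is bounded by
\[
cN\Big(r^{\nu-1}+\int_0^s(r-\sigma)^{\nu-2}d\sigma\Big)\le cN(r-s)^{\nu-1}.
\]

(ii) By (i), $u$ is continuous in $L^2(D)$ and bounded in $H^1(D)$, where for the term $U(\cdot,0)\varphi$ we use (G3). Hence $u\in L^2(0,T;H^1(D))$. In view of (\ref{U3}), it suffices to check (\ref{weak}) for $\varphi=0$.

If $Y$ is continuously differentiable, Fubini's theorem turns (\ref{S}) into $SY(t)=\int_0^tU(t,s)Y'(s)\,ds$. We then obtain (\ref{weak}) by taking $\psi=Y'(s)$ in (\ref{U3}) and integrating over $s\in(0,t)$. In general, extend $Y$ by zero to negative times and put $Y_m(t)=m\int_{t-1/m}^tY(s)\,ds$. These $\cC^1$ paths vanish at $0$, are bounded in $\cC_2^\nu$ and converge uniformly to $Y$. They therefore converge in $\cC_2^{\nu'}$ for $\frac12<\nu'<\nu$. By (i), $SY_m\to SY$ in $H^1(D)$ uniformly in time, and (\ref{weak}) passes to the limit.

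The difference $z$ of two solutions satisfies
\begin{equation}
\label{hom}
(v,z(t))_2=-\int_0^ta_\tau(v,z(\tau))\,d\tau .
\end{equation}
Thus $z\in L^2(0,T;H^1(D))$ has a derivative in $L^2(0,T;H^1(D)^*)$, and $z(0)=0$. For such functions, $\|z\|_2^2$ is absolutely continuous with derivative $2\langle z',z\rangle$ \cite[Chapter III, Lemma 1.2]{temam}. Here this derivative is $-2a_t(z,z)\le0$, so $z=0$. \done

By (L), if $u\in\cB$ then $g(u)$ and $h(u)$ lie in $\cB$, with norms at most $c(1+\|u\|_{\alpha,2,T})$. We may therefore define
\[
\Psi(u):=U(\cdot,0)\varphi+SJ\big(g(u),h(u)\big),\qquad u\in\cB .
\]
Lemma \ref{l1}(i), Lemma \ref{l3} and (G3) show that
\begin{equation}
\label{reg}
\Psi(u)\in L^2(0,T;H^1(D)),\qquad|\Psi(u)|_{\frac12+\eps,2,T}\le R\,\big(1+\|u\|_{\alpha,2,T}\big).
\end{equation}

\begin{proposition}
\label{p1}
For $u\in L^2(0,T;H^1(D))\cap\cB$, each of (\ref{var}) and (\ref{mild}) is equivalent to $u=\Psi(u)$.
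\end{proposition}

\noindent{\bf Proof.} Let $Y=J(g(u),h(u))$. By (\ref{U1}), Lemma \ref{l2} applies to $F=U(t,\cdot)$, and it says that the right-hand side of (\ref{mild}) is $\Psi(u)(t)$.

Lemma \ref{l2} also applies to $F(\tau)=(v(\tau),\cdot)_2$. It says that the second line of (\ref{var}) equals $(v(t),Y(t))_2-\int_0^t(\dot v,Y)_2\,d\tau$. So (\ref{var}) reads
\begin{equation}
\label{var2}
(v(t),u(t)-Y(t))_2=(v(0),\varphi)_2+\int_0^t\big[(\dot v,u-Y)_2-a_\tau(v,u)\big]d\tau .
\end{equation}
For $v$ independent of time this is (\ref{weak}). Conversely, (\ref{weak}) and the product rule give (\ref{var2}) for $v(x,\tau)=\tau^jv_0(x)$ with $v_0\in H^1(D)$, and hence for all polynomials in $(x,\tau)$. Polynomials are dense in $H^1(D\times(0,T))$, since the cylinder has Lipschitz boundary, and every term of (\ref{var2}) is continuous in $v$ on that space. Thus (\ref{var}) is equivalent to (\ref{weak}), which by Lemma \ref{l3}(ii) is equivalent to $u=\Psi(u)$. \done

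\noindent{\bf Proof of Statement (a) of Theorem \ref{t1}}
\medskip

Proposition \ref{p1} shows that the two kinds of solution coincide. By (\ref{reg}), it remains to find a measurable fixed point of $\Psi$ in $\cB$.

If $u\in\cC_q^\nu$ with $\nu>\alpha$, then Lemma \ref{l1}(ii), Lemma \ref{l3}(i), (G3), (L) and (\ref{emb}) give
\begin{equation}
\label{growth}
|\Psi(u)|_{1-\alpha,q,t}^p\le R_0\Big(1+\int_0^t|u|_{\nu,q,\tau}^p\,d\tau\Big),
\end{equation}
with $R_0$ independent of $u$ and $t$. Set $u_0=0$ and $u_{m+1}=\Psi(u_m)$. Taking $q=\infty$ and $\nu=1-\alpha$ in (\ref{growth}), we find by induction that
\begin{equation}
\label{apriori}
|u_m|_{1-\alpha,\infty,t}^p\le R_0e^{R_0t}\qquad\text{for all }m\text{ and }t.
\end{equation}

We now compare $u_m$ with an arbitrary $\tilde u\in\cC_2^{1-\alpha}$. Put
\[
z=\tilde u-u_m,\qquad b=g(\tilde u)-g(u_m),\qquad f=h(\tilde u)-h(u_m),
\]
so that $\Psi(\tilde u)-u_{m+1}=SJ(b,f)$ and $\|b\|_2+\|f\|_2\le c\|z\|_2$. For real $\xi,\xi',\eta,\eta'$,
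\begin{equation}
\label{four}
|h(\xi+\eta)-h(\xi)-h(\xi'+\eta')+h(\xi')|\le c\,|\eta-\eta'|+c\,|\eta|\,|\xi-\xi'|^\gamma,
\end{equation}
because the quantity inside the absolute value equals
\[
h(\xi'+\eta)-h(\xi'+\eta')+\int_0^\eta\big(h'(\xi+\rho)-h'(\xi'+\rho)\big)d\rho .
\]
Take for $\xi,\xi'$ the values of $u_m$, and for $\eta,\eta'$ those of $z$, at $(x,\tau)$ and $(x,\sigma)$. By (\ref{apriori}),
\[
\|f_{\sigma,\tau}\|_2\le c\,\|z_{\sigma,\tau}\|_2+R\,(\tau-\sigma)^{\gamma(1-\alpha)}\|z(\tau)\|_2 .
\]
The hypothesis $\alpha<\frac\gamma{\gamma+1}$ means exactly that $\gamma(1-\alpha)>\alpha$. Hence $\Delta_2f\le R\,(\|z\|_2+\Delta_2z)$. Lemma \ref{l1}(ii), Lemma \ref{l3}(i) and (\ref{emb}) now yield
\begin{equation}
\label{contr}
|\Psi(\tilde u)-u_{m+1}|_{1-\alpha,2,t}^p\le R_1\int_0^t|\tilde u-u_m|_{1-\alpha,2,\tau}^p\,d\tau,
\end{equation}
with $R_1$ independent of $\tilde u$, $m$ and $t$.

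Choosing $\tilde u=u_{m+1}$ and iterating, we get
\[
|u_{m+1}-u_m|_{1-\alpha,2,T}^p\le|u_1|_{1-\alpha,2,T}^p\,\frac{(R_1T)^m}{m!}.
\]
The $p$-th roots of these bounds are summable, so $u_m$ converges in $\cC_2^{1-\alpha}\subset\cB$ to some $u$. Choosing $\tilde u=u$ in (\ref{contr}) gives $\Psi(u)=u$. Each $u_{m+1}$ is obtained from $u_m$ and the $B_i^H$ by series and Lebesgue integrals, so it is jointly measurable in $(t,\omega)$, and so is the limit $u$. \done

\noindent{\bf Proof of Statement (b) of Theorem \ref{t1}}
\medskip

Let $\tilde u$ be a solution of either kind, so that $\tilde u=\Psi(\tilde u)$. Then $\tilde u\in\cC_2^{1/2+\eps}$ by (\ref{reg}), and hence $\tilde u\in\cC_2^{1-\alpha}$ by (\ref{growth}) with $q=2$. Iterating (\ref{contr}) gives
\[
|\tilde u-u_m|_{1-\alpha,2,T}^p\le|\tilde u|_{1-\alpha,2,T}^p\,\frac{(R_1T)^m}{m!}\longrightarrow0 .
\]
Thus $\tilde u$ is the solution $u$ constructed above. \done

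\noindent{\bf Proof of Statement (c) of Theorem \ref{t1}}
\medskip

A mild solution satisfies $u=\Psi(u)$, and $|t-s|^{\frac12+\eps}\le(1+T)|t-s|^\theta$ for $0<\theta\le\frac12$. So (\ref{hol}) follows from (\ref{reg}).

Closed balls of $L^\infty(D)$ are closed in $L^2(D)$. The bound (\ref{apriori}) therefore passes to the limit, and $u\in\cC_\infty^{1-\alpha}$. Since $\cB$ grows as $\alpha$ decreases, $u$ is also the unique solution for every smaller $\alpha>1-H$. Letting $\alpha$ decrease to $1-H$ along a sequence completes the proof. \done

Finally, we justify Remark 4. Suppose that $u\in L^2(0,T;H^1(D))\cap\cB$ a.s., and that (\ref{var}) or (\ref{mild}) holds a.s.\ for each fixed $t$ and $v$. Put $z=u-\Psi(u)$. In the mild case, $z(t)=0$ a.s.\ for each $t$. In the variational case, a countable dense set of $v\in H^1(D)$ shows that (\ref{hom}) holds for all $v$, a.s.\ for each $t$. By Fubini's theorem it then holds a.s.\ for almost every $t$. The energy identity gives $z=0$ almost everywhere, and (\ref{hom}) again gives $z(t)=0$ a.s.\ for each $t$. In both cases $\Psi(u)$ is a modification of $u$ that a.s.\ agrees with $u$ at almost every time. Hence $\Psi(\Psi(u))=\Psi(u)$, and this modification is the solution of Theorem \ref{t1}. By (\ref{reg}), it satisfies (\ref{hol}) with the norm of $u$ on the right.

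\end{document}
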